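\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\,|\,}

\begin{document}

\title[A short proof of the endomorphism ring theorem]
{A short proof of the Endomorphism Ring Theorem for D2 extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \ext B$ be a right D2 algebra extension and $S = \End {}_BA_B$ its
bialgebroid. Kadison's endomorphism ring theorem states that $\End {}_BA$ is
left $S$-Galois over the right multiplications by $A$. We give a short proof
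by recognizing the Galois mapping as composition of homomorphisms out of
$A \ot_B A$. The D2 condition lets us replace $A \ot_B A$ by $A$, where
bijectivity is a tautology. As corollaries we recover the inverse Galois
mapping and the D2 property of the endomorphism extension. The same proof
extends the theorem from $A$ to every induced module.
\end{abstract}
\maketitle

\section{Introduction}

\begin{figure}
$$\begin{CD}
\ME \ot_{\rho(A)} \ME @>{\beta}>> S \ot_R \ME \\
@V{\cong}VV @VV{\cong}V \\
\ME \ot_{\rho(A)} \Hom({}_AX, {}_AA) @>{\text{compose}}>> \Hom({}_BX, {}_BA)
\end{CD}$$
\caption{The Galois mapping $\beta$ is the case $X = A \ot_B A$ of an arrow
that is trivially bijective for $X = A$.}
\label{fig}
\end{figure}

The Galois theory of a depth two (D2) extension $A \ext B$ is carried by two
dual bialgebroids over the centralizer $R$, namely $S = \End {}_BA_B$ and
$T = (A \ot_B A)^B$, introduced by Kadison and Szlach\'anyi \cite{KS}. The
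extension itself is Galois only if it is also balanced \cite{fer}. One step up
the tower no such condition is needed. By the main theorem of \cite{ERT}, if
$A \ext B$ is right D2, then $\ME = \End {}_BA$ is a left $S$-Galois extension
of its subalgebra $\rho(A)$ of right multiplications. In section~4 we give a
short proof of this theorem under the same hypothesis. Figure~\ref{fig} shows
the idea.

Endomorphism ring theorems go back to the work of Kasch and of Morita on
Frobenius extensions (see \cite{M}), and the first one for the D2 property
assumed a Frobenius extension \cite[section 6]{KS}. Kadison proved the Galois
statement for two-sided D2 extensions in \cite[Theorem 2.6]{NHS}, and by the
same argument for right D2 extensions in \cite[Theorem 4.4]{ERT}. That argument
has three parts. First, $S \ot_R \ME$ and $S \ot_R S \ot_R \ME$ are identified
with hom-groups by means of explicit inverses, the second a triple sum over a
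quasibase. Next, the comodule algebra axioms are checked by quasibase
computations, with multiplicativity drawn from the measuring action of $T$.
Finally, the Galois mapping is factored through a double dual of $\ME$, using
two more lemmas and the projectivity of $\ME_A$. Kadison also writes down the
inverse mapping and checks it by two double sums. This check can replace the
third part but not the first two. We know of no other proof.

The proof below rests on two observations. Inside
$S \ot_R \ME \cong \Hom({}_BA \ot_B A, {}_BA)$,
\begin{itemize}
\item the elements $1 \ot g$ are exactly the left $A$-linear mappings, and
\item factorwise multiplication by the coaction of $f$ is composition with $f$.
\end{itemize}
By the second, multiplicativity of the coaction is associativity of
composition. By both together, the Galois mapping composes a $B$-linear mapping
with an $A$-linear one. This makes sense with any left $A$-module $X$ in place
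of $A \ot_B A$, so it suffices to look at $X = A$. The identification of
$S \ot_R \ME$ is obtained from $X = A$ in the same way. As a result we need no
formula for an inverse, no double dual and no structure on $T$. A quasibase
enters the proof in one line, and only because the coaction is defined by one.

Several ingredients are not new. The description of $S \ot_R \ME$ as a
hom-group, and the values $f(xy)$ and $f(xg(y))$ of the coaction and the Galois
mapping, occur in \cite{ERT}; the model for the first is \cite[3.11]{KS}.
Splitting off one factor $S$ at a time by a cup product is done for bimodule
cochains, with quasibases, in \cite[section 5]{CD}. Reduction to a single
summand is a standard device \cite[\S 20]{AF}, familiar for ring extensions
since Hirata \cite{H}, and Kadison mentions it in connection with the auxiliary
\cite[Lemma 4.2]{ERT}. Our contribution is to apply it to the Galois mapping
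itself, and to obtain the algebra axioms from the identity which makes that
possible. Everything the proof uses is proved below.

In section~5 we derive two corollaries found in \cite{ERT}, and extend the
theorem to $\End {}_BM$ for a class of $A$-modules $M$ containing all induced
modules.

\section{Preliminaries on right D2 extensions}

Algebras are associative and unital over a commutative ring $K$. An extension
$A \ext B$ is any algebra homomorphism $B \to A$. Put
$$R = C_A(B), \qquad S = \End {}_BA_B \ \subseteq \ \ME = \End {}_BA.$$
Mappings are written on the left and multiplied by composition. Let
$\lambda(r)(x) = rx$ and $\rho(a)(x) = xa$, so that $\lambda(R) \subseteq S$,
$\End {}_AA = \rho(A)$ and $\End {}_AA_B = \rho(R)$.

For a left $B$-module $V$ we abbreviate
$$V^* = \Hom({}_BV, {}_BA), \qquad \text{so that } A^* = \ME.$$
On all groups of $A$-valued mappings, $R$ acts by multiplying the values. Thus
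$V^*$ is a left $R$-module, and $S$ is an $R$-bimodule by
$r \cdot \alpha \cdot r' = \lambda(r)\rho(r')\alpha$. For $\alpha \in S$ and
$h \in V^*$ define
$$\alpha \cup h \in (A \ot_B V)^*, \qquad
(\alpha \cup h)(x \ot v) = \alpha(x)h(v).$$
In this notation the adjunction between induction and restriction reads
\begin{equation}
\label{eq:adj}
V^* \stackrel{\cong}{\longrightarrow} \Hom({}_AA \ot_B V, {}_AA), \qquad
h \longmapsto 1 \cup h,
\end{equation}
with inverse $p \mapsto p(1 \ot -)$. It commutes with composition by each
$\rho(a)$. For $V = A$ it carries $S$ onto the $A$-$B$-bimodule mappings
$A \ot_B A \to A$.

For a module or bimodule $Y$, write $X \in \add Y$ if $X$ is isomorphic to a
direct summand of some $Y^n$. Equivalently, $\id_X = \sum_j \iota_j p_j$ for
finitely many homomorphisms $p_j: X \to Y$ and $\iota_j: Y \to X$. We will use
\emph{additivity} in the following sense: a natural transformation
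$\theta: F \to G$ of additive contravariant functors that is bijective at $Y$
is bijective at each $X \in \add Y$. Indeed, by naturality
$\sum_j F(p_j)\, \theta_Y^{-1}\, G(\iota_j)$ inverts $\theta_X$.

The extension $A \ext B$ is \emph{right D2} if
$A \ot_B A \in \add {}_AA_B$. In this case $p_j = 1 \cup \gamma_j$ with
$\gamma_j \in S$, and $\iota_j(a) = au_j$ with
$u_j = u_j^1 \ot u_j^2 \in (A \ot_B A)^B$, a summation being understood. The
equation $\id = \sum_j \iota_j p_j$ then amounts to
\begin{equation}
\label{eq:qb}
1 \ot x = \sum_j \gamma_j(x) u_j^1 \ot u_j^2 \qquad (x \in A).
\end{equation}
Such a family $\gamma_j, u_j$ is a \emph{right D2 quasibase} \cite[3.7]{KS}.

\section{Preliminaries on the bialgebroid $S$ and its Galois extensions}

Fix a right D2 extension and a quasibase. The algebra $S$ is a left
$R$-bialgebroid with source $\lambda$, target $\rho$, and
\begin{equation}
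\label{eq:cop}
\Delta(\alpha) = \sum_j \gamma_j \ot_R u_j^1 \alpha(u_j^2 -), \qquad
\eps(\alpha) = \alpha(1)
\end{equation}
(\cite[Theorem 4.1]{KS}, and \cite[Prop.\ 5.1]{fer} in the one-sided case).
This fact supplies the terminology only. Our proof uses just the
formulas~(\ref{eq:cop}), which are visibly right $R$-linear in $\alpha$. The
next two definitions are those of \cite{ERT}, written out for $S$.

\begin{definition}
A \emph{left $S$-comodule algebra} is an algebra $C$ with an algebra
homomorphism $\eta: R \to C$ and a mapping $\delta: C \to S \ot_R C$, written
$\delta(c) = c_{(-1)} \ot c_{(0)}$, such that for $c, c' \in C$ and $r \in R$:
\begin{enumerate}
\item[(C1)] $\delta$ is left $R$-linear, $(\eps \ot \id)\delta = \id$ and
$(\Delta \ot \id)\delta = (\id \ot \delta)\delta$;
\item[(C2)] $c_{(-1)}\rho(r) \ot c_{(0)} = c_{(-1)} \ot c_{(0)}\eta(r)$;
\item[(C3)] $\delta(1) = 1 \ot 1$ and
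$\delta(cc') = c_{(-1)}c'_{(-1)} \ot c_{(0)}c'_{(0)}$.
\end{enumerate}
\end{definition}

Since $R$ acts on both factors of $S \ot_R C$ by multiplication from the left,
$c_{(-1)}\alpha \ot c_{(0)}c'$ is always defined for $\alpha \in S$ and
$c' \in C$. By (C2) it depends only on $\alpha \ot_R c'$, which gives (C3) its
meaning.

\begin{definition}
The \emph{coinvariants} of $C$ form the subalgebra
$D = \{c \in C : \delta(c) = 1 \ot c\}$. The extension $C \ext D$ is
\emph{left $S$-Galois} if the Galois mapping
$$\beta: C \ot_D C \longrightarrow S \ot_R C, \qquad
\beta(c \ot c') = c_{(-1)} \ot c_{(0)}c'$$
is bijective.
\end{definition}

The main theorem concerns $C = \ME$ with $\eta = \lambda$ and the coaction
\begin{equation}
\label{eq:coact}
\varrho(f) = f_{(-1)} \ot f_{(0)} = \sum_j \gamma_j \ot_R u_j^1 f(u_j^2 -).
\end{equation}
The second factors lie in $\ME$ because the $u_j$ commute with $B$.

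\section{Main Theorem: the Galois mapping is composition}

We need one lemma. It is proved by replacing the tensor-square with $A$.

\begin{lemma}
\label{lem}
Let $A \ext B$ be right D2 and $V$ a left $B$-module. The following mappings
are bijective:
\begin{align}
\label{eq:cup}
S \ot_R V^* &\longrightarrow (A \ot_B V)^*, &
\alpha \ot h &\longmapsto \alpha \cup h, \\
\label{eq:comp}
\ME \ot_{\rho(A)} \ME &\longrightarrow (A \ot_B A)^*, &
f \ot g &\longmapsto f \circ (1 \cup g).
\end{align}
\end{lemma}

\begin{proof}
By the adjunction~(\ref{eq:adj}), they are the cases $X = A \ot_B A$ of two
mappings natural in the $A$-$B$-bimodule $X$:
\begin{align*}
\Hom({}_AX_B, {}_AA_B) \ot_R V^* &\to \Hom({}_AX \ot_B V, {}_AA), &
p \ot h &\mapsto p(-)h(-), \\
\ME \ot_{\rho(A)} \Hom({}_AX, {}_AA) &\to X^*, &
f \ot p &\mapsto f \circ p.
\end{align*}
By additivity and the D2 condition, it suffices to take $X = A$. Then the first
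has domain $R \ot_R V^* = V^*$ and is~(\ref{eq:adj}). The second is the
canonical isomorphism $\ME \ot_{\rho(A)} \rho(A) \to \ME$.
\end{proof}

\begin{theorem}[Kadison \cite{ERT}]
\label{th-main}
For every right D2 extension $A \ext B$, the coaction~(\ref{eq:coact}) makes
$\ME$ a left $S$-comodule algebra, its coinvariants are $\rho(A)$, and
$\ME \ext \rho(A)$ is left $S$-Galois.
\end{theorem}

\begin{proof}
The bijection~(\ref{eq:cup}) is left $R$-linear. Taking $V = A$ and then
$V = A \ot_B A$, we may therefore test equations in $S \ot_R \ME$ and in
$S \ot_R S \ot_R \ME$ after replacing $\ot$ by $\cup$.

Applying $a \ot a' \mapsto af(a'y)$ to eq.~(\ref{eq:qb}) gives the product rule
\begin{equation}
\label{eq:rule}
f_{(-1)}(x)\, f_{(0)}(y) = f(xy) \qquad (f \in \ME;\ x, y \in A).
\end{equation}
In other words, $\varrho(f)$ corresponds to $f \circ \mu$, where
$\mu = 1 \cup 1$ is the multiplication of $A$. Substituting $\alpha(x)$ for $x$
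and $h(y)$ for $y$, we obtain
\begin{equation}
\label{eq:key}
f_{(-1)}\alpha \,\cup\, f_{(0)}h = f \circ (\alpha \cup h)
\qquad (\alpha \in S,\ h \in \ME).
\end{equation}

\emph{Comodule.} The mapping $f \mapsto f \circ \mu$ is left $R$-linear, and
the counit law is eq.~(\ref{eq:rule}) at $x = 1$. The product rule holds also
for $\Delta$, which has the same formula as $\varrho$. So
$(\Delta \ot \id)\varrho(f)$ and $(\id \ot \varrho)\varrho(f)$ have the equal
values $f((xy)z)$ and $f(x(yz))$ on $x \ot y \ot z$. This proves (C1).

\emph{Comodule algebra.} By eq.~(\ref{eq:key}), composing $f$ with
$\rho(r) \cup 1 = 1 \cup \lambda(r)$ gives (C2). For (C3), $\varrho(1)$
corresponds to $\mu = 1 \cup 1$, while $\varrho(f)\varrho(g)$ corresponds by
eq.~(\ref{eq:key}) to $f \circ (g \circ \mu) = (fg) \circ \mu$.

\emph{Coinvariants.} The equation $\varrho(f) = 1 \ot f$ says that
$f(xy) = xf(y)$ for all $x, y$, that is, $f \in \End {}_AA = \rho(A)$.

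\emph{Galois mapping.} By eq.~(\ref{eq:key}) with $\alpha = 1$, the element
$\beta(f \ot g)$ corresponds to $f \circ (1 \cup g)$. Thus $\beta$ corresponds
to the bijection~(\ref{eq:comp}).
\end{proof}

\section{Corollaries and an extension of the main theorem}

Throughout this section $A \ext B$ is right D2. The inverse formula of
\cite[section 4]{ERT} was not needed above, but it can now be read off.

\begin{cor}
For $\alpha \in S$ and $h \in \ME$,
$$\beta^{-1}(\alpha \ot h) = \sum_j \alpha(-u_j^1)h(u_j^2) \ot \gamma_j.$$
\end{cor}

\begin{proof}
The identity of $A \ot_B A$ is $\sum_j \iota_j \circ (1 \cup \gamma_j)$. Hence
each $F \in (A \ot_B A)^*$ is the image of $\sum_j F\iota_j \ot \gamma_j$
under~(\ref{eq:comp}). Take $F = \alpha \cup h$.
\end{proof}

The next statement is \cite[Cor.\ 5.2]{ERT}, deduced there from the
characterization of Galois extensions in \cite{fer}. We include the direct
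argument.

\begin{cor}[Endomorphism Ring Theorem for D2 Extensions]
The extension $\ME \ext \rho(A)$ is left D2: as a $\rho(A)$-$\ME$-bimodule,
$\ME \ot_{\rho(A)} \ME \in \add \ME$. Moreover, the module
${}_{\rho(A)}\ME$ is balanced.
\end{cor}

\begin{proof}
Since $\rho(A)$ commutes with $\lambda(R)$, the second factor makes
$S \ot_R \ME$ a $\rho(A)$-$\ME$-bimodule. By (C3) and the coinvariance of
$\rho(A)$, $\beta$ is a bimodule isomorphism. Applying $\Hom(-, {}_AA_B)$ to
the D2 condition gives $S_R \in \add R_R$, whence
$S \ot_R \ME \in \add \ME$.

Next, $\pi(f) = \rho(f(1))$ is a left $\rho(A)$-linear projection of $\ME$ onto
$\rho(A)$. Suppose $\phi: \ME \to \ME$ commutes with $\End {}_{\rho(A)}\ME$. It
commutes with right multiplications, so it is left multiplication by $\phi(1)$.
It commutes with $\pi$, so $\phi(1) = \pi(\phi(1)) \in \rho(A)$.
\end{proof}

The proof of Theorem~\ref{th-main} uses very little about the module ${}_AA$ on
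which $\ME$ acts. For any left $A$-module $M$, Kadison noted that $T$ acts on
$\End {}_BM$ with invariants $\End {}_AM$ \cite[section 4]{AM}; the first
assertion below is the dual form of this. Galois criteria for such endomorphism
rings over a Hopf-Galois extension are studied in \cite{VZ, HVZ}.

\begin{theorem}
\label{th-mod}
Let $M$ be a left $A$-module. Formula~(\ref{eq:coact}) makes
$C = \End {}_BM$ a left $S$-comodule algebra with coinvariants
$D = \End {}_AM$. If $A \ot_B M \in \add {}_AM$, then $C \ext D$ is left
$S$-Galois. This is so for every induced module $M = A \ot_B W$.
\end{theorem}

\begin{proof}
Redefine $V^* = \Hom({}_BV, {}_BM)$. Let $\lambda: R \to C$ and
$\mu: A \ot_B M \to M$ be given by the action of $A$. The
adjunction~(\ref{eq:adj}) now has target $\Hom({}_AA \ot_B V, {}_AM)$, and the
first natural mapping in the proof of Lemma~\ref{lem} has target
$\Hom({}_AX \ot_B V, {}_AM)$. They again agree at $X = A$,
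so~(\ref{eq:cup}) remains bijective.

Use it for $V = M$ and $V = A \ot_B M$ in the proof of Theorem~\ref{th-main},
with $C$ in place of $\ME$ and the last variable of each formula in $M$. That
proof gives (C1)--(C3) and shows that the coinvariants are the $A$-linear
endomorphisms. It also identifies $\beta$ with the case $X = A \ot_B M$ of
$$C \ot_D \Hom({}_AX, {}_AM) \longrightarrow \Hom({}_BX, {}_BM), \qquad
f \ot p \longmapsto f \circ p.$$
This mapping is natural in the left $A$-module $X$ and bijective for $X = M$,
hence for all $X \in \add {}_AM$. Finally, applying $- \ot_B W$ to the D2
condition shows that $A \ot_B M \in \add {}_AM$ when $M = A \ot_B W$.
\end{proof}

Theorem~\ref{th-main} is the case $W = B$. Some condition on $M$ is needed for
the Galois property, as the following example shows.

\begin{example}
Let $B = K$ be a field, $A$ the group algebra of a finite group of order
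$d > 1$, and $M$ the trivial module. Then $A \ext B$ is right D2 and
$C = D = K$. The domain of $\beta$ has dimension one, while its codomain is
isomorphic to $\Hom_K(A \ot_K M, M)$ and has dimension $d$.
\end{example}

\end{document}
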